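\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\usepackage[numbers]{natbib}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf{Remark}}

\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\osc}{\mathrm{osc}}

\title{Sharp conditions in the functional limit theorems\\ for discrete chaos and generalized Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

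\begin{document}
\maketitle

\begin{abstract}
Bai and Taqqu proved that partial sums of discrete chaos processes of order $k$ converge to generalized Hermite processes when the kernel belongs to their Class (L). We obtain this convergence for every generalized Hermite kernel and every Hurst index $H\in(0,1)$, and we characterize when it holds in $D[0,1]$. For arbitrary coefficients with regularly varying variance, the partial sums are tight if and only if no single noise variable has a visible effect on the path. For $H<1/2$, this means that $x^{1/H}\Prob(|\epsilon_1\cdots\epsilon_k|>x)\to0$. For $H=1/2$ and Class (L), it means that $x^2(\log\log x)^{k-1}\Prob(|\epsilon_1|>x)\to0$, so that a finite variance is not enough when $k\ge2$. In the short-range dependent case, a finite variance is enough.
\end{abstract}

\noindent\textbf{2020 AMS Classification:} 60F17, 60G18, 60E15

\section{Introduction}

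Let $\{\epsilon_i,i\in\Z\}$ be i.i.d.\ random variables with mean $0$ and variance $1$. A stationary sequence of the form
\begin{equation}\label{eq:X}
X(n)=\sum_{\bi\in\Z^k}a(i_1,\ldots,i_k)\,\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\end{equation}
where $a$ is symmetric, square summable and zero on the diagonals, is called a \emph{discrete chaos process} of order $k$. Set $S_t=\sum_{n=1}^tX(n)$ and $\sigma_N^2=\Var\, S_N$. A \emph{functional limit theorem} asserts that $S_{[Nt]}/\sigma_N$ converges weakly in $D[0,1]$. By a result of \citet{lamperti}, a nondegenerate limit is self-similar with some Hurst index $H$, and $\sigma_N$ is then regularly varying with index $H$.

When $k=1$, $X(n)$ is a linear process and the limit is fractional Brownian motion (\citet{davydov}). A finite variance is sufficient if $H>1/2$ (\citet{KS}), and a moment of order greater than $1/H$ is sufficient if $H\le1/2$ (\citet{DMP}). Some extra assumption is needed in the second case. For fractionally integrated processes this is studied in \citet{WS} and \citet{JN}, and counterexamples at $H=1/2$ are given in \citet{WW} and \citet{MP}.

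When $k\ge2$, the limit can be non-Gaussian. Product coefficients lead to the Hermite processes of \citet{DM} and \citet{taqqu}, as shown by \citet{surgailis}. \citet{BT} replaced the product by a homogeneous function $g$, a \emph{generalized Hermite kernel}, and reached all $H\in(0,1)$ by means of a fractional filter. Their non-central limit theorems (Theorems 6.5, 6.10 and 6.11 of \cite{BT}) require $g$ to be in Class (L), that is, a.e.\ continuous and dominated by a sum of products of powers. For weak convergence with $H<1/2$ they assume $\E|\epsilon_1|^p<\infty$ for some $p>1/H$, and they do not state weak convergence at $H=1/2$. Their functional central limit theorem assumes $2+\delta$ moments or a finite range. The later papers \cite{BTvolterra,BTuniv} treat diagonal terms and the boundary between short and long memory, again with kernels dominated by powers.

In this paper, we remove the restriction on the kernel and find the exact conditions on the noise. Let $S_t^{(i)}$ denote $S_t$ computed with $\epsilon_i$ replaced by $0$. We show that for arbitrary coefficients with $\sigma_N$ regularly varying of index $H\in(0,1)$, the normalized partial sums are tight, with continuous limit points, \emph{if and only if}
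\begin{equation}\label{eq:crit}
\frac{1}{\sigma_N}\,\sup_{i\in\Z}\,\max_{t\le N}\big|S_t-S^{(i)}_t\big|\rightarrow0\quad\text{in probability.}
\end{equation}
Our main result, Theorem \ref{Thm:NCLT}, gives convergence of the finite-dimensional distributions (f.d.d.) for every generalized Hermite kernel and every $H\in(0,1)$, and turns (\ref{eq:crit}) into an explicit condition. Weak convergence always holds if $H>1/2$. If $H<1/2$, it holds if and only if
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}x^{1/H}\,\Prob(|\epsilon_1\cdots\epsilon_k|>x)=0.
\end{equation}
If $H=1/2$ and the coefficients are of Class (L), it holds if and only if
\begin{equation}\label{eq:loglog}
\lim_{x\to\infty}x^2(\log\log x)^{k-1}\,\Prob(|\epsilon_1|>x)=0.
\end{equation}
Condition (\ref{eq:loglog}) is necessary for every kernel. Outside Class (L) the threshold at $H=1/2$ depends on the kernel, as an example shows. There the exact condition that we obtain is (\ref{eq:crit}), together with an explicit sufficient one.

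The iterated logarithm appears because $S_t-S_t^{(i)}$ is $\epsilon_i$ times a chaos of order $k-1$, which at $H=1/2$ has the same size on each of the $\log N$ dyadic scales of $t-i$. The exponent is the one in the law of the iterated logarithm of \citet{MO} for that order.

We also prove the functional central limit theorem under a finite variance only. For functions of Gaussian sequences, the corresponding problem was recently solved by \citet{benhariz}, using a different method.

Here is the plan. Section \ref{Sec:review} recalls the processes involved. Section \ref{Sec:ineq} contains tail inequalities for vector-valued discrete chaos, and Section \ref{Sec:tight} the criterion (\ref{eq:crit}). The limit theorems are in Section \ref{Sec:limit}. Section \ref{Sec:half} completes their proof in the case $H=1/2$.

\section{Brief review of the processes}\label{Sec:review}

We write $\R_+=(0,\infty)$, $\Z_+=\{1,2,\ldots\}$ and $\bone=(1,\ldots,1)$, and apply $\lceil\cdot\rceil$ to vectors coordinatewise. Functions on $\R_+^k$ or $\Z_+^k$ are extended by $0$. The symbol $\Rightarrow$ means weak convergence in $D[0,1]$ with the uniform metric, and $C,c$ are positive constants which may change from line to line. We use the standard facts on regular variation in \citet{BGT}, Section 1.5.

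\begin{Def}[\cite{MO,BT}]
A measurable function $g$ on $\R_+^k$, not a.e.\ zero, is a \emph{generalized Hermite kernel} if it is homogeneous with exponent $\alpha\in(-\frac{k+1}{2},-\frac k2)$ and $\int|g(\bx)g(\bone+\bx)|d\bx<\infty$.
\end{Def}

We take $g$ symmetric, and set $H_0=\alpha+k/2+1\in(1/2,1)$. For $f\in L^{1/H_0}(\R)$, let
\[
h_f(\bx)=\int_\R f(s)g(s\bone-\bx)\,ds .
\]
Homogeneity and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{eq:HLS}
\|h_f\|_{L^2(\R^k)}^2=C_g\iint f(s)f(s')|s-s'|^{2H_0-2}ds\,ds'\le C\|f\|^2_{L^{1/H_0}(\R)},
\end{equation}
where $C_g=\int g(\bx)g(\bone+\bx)d\bx>0$ (\cite{BT}, Remark 3.6). The double integral is positive if $f\ne0$. Applying (\ref{eq:HLS}) to $|g|$ and $f=1_{[0,1]}$, and integrating $h_f$ over large cubes, one sees that $g$ is always locally integrable on $\R^k$.

Let $-H_0<\beta<1-H_0$. Put $l_t^\beta(s)=\beta^{-1}[(t-s)_+^\beta-(-s)_+^\beta]$ if $\beta\neq0$, and $l_t^0=1_{(0,t]}$. Then $l_t^\beta\in L^{1/H_0}(\R)$. The (fractionally filtered) \emph{generalized Hermite process} is the $k$-tuple Wiener--It\^o integral
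\[
Z^\beta(t)=I_k(h_t^\beta),\qquad h^\beta_t:=h_{l_t^\beta}.
\]
It has continuous paths and stationary increments, and is self-similar with index $H=H_0+\beta$.

\begin{Def}\label{Def:adapted}
Coefficients $a$ on $\Z_+^k$, symmetric and zero on the diagonals, are \emph{adapted to} $g$ if
\begin{enumerate}[A.]
\item $a_N(\bx):=N^{-\alpha}a(\lceil N\bx\rceil)\to g(\bx)$ in measure on bounded sets;
\item $|a(\bi)|\le\int_{\bi+(-1,0]^k}g^*(\bx)d\bx$ for some generalized Hermite kernel $g^*\ge0$ with exponent $\alpha$.
\end{enumerate}
They are \emph{of Class (L)} if A holds and $|a(\bi)|\le g^*(\bi)$, where $g^*$ is a finite positive combination of products $\prod_jx_j^{\gamma_j}$ with $\gamma_j\in(-1,-1/2)$ and $\sum_j\gamma_j=\alpha$.
\end{Def}

\begin{Rem}
Class (L) implies B, because $g^*$ is then decreasing in each variable. It contains the symmetrized coefficients $g(\bi)L(\bi)$ of \cite{BT}, where the bound on $g$ is understood to hold everywhere. A merely measurable kernel cannot be sampled at lattice points. But \emph{every} generalized Hermite kernel has adapted coefficients: take $a(\bi)=\int_{\bi+(-1,0]^k}g$ off the diagonals, and $g^*=|g|$.
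\end{Rem}

Given $X$ as in (\ref{eq:X}), set $U=X$ if $\beta=0$. Otherwise set
\begin{equation}\label{eq:U}
U(n)=\sum_{m\ge1}w_mX(n-m),\qquad w_m\sim m^{\beta-1},\qquad \sum_{m\ge1}w_m=0\ \text{ if }\beta<0.
\end{equation}
Let $b_n=\sum_{1\le m\le n}w_m$, so that $b_n=0$ for $n\le0$ and $b_n\sim n^\beta/\beta$. If $\beta=0$, let $b_n=1_{\{n\ge0\}}$.

\begin{Pro}[\cite{BT}, Proposition 4.1; \cite{GKS}, Section 14.3]\label{Pro:Wiener}
Let $s_{j,N}\in\ell^2(\Z^k)$ vanish on the diagonals, and suppose that $N^{k/2}s_{j,N}(\lceil N\cdot\rceil)\to h_j$ in $L^2(\R^k)$ for $j=1,\ldots,J$. Then the sums $\sum_\bi s_{j,N}(\bi)\epsilon_{i_1}\cdots\epsilon_{i_k}$ converge jointly in distribution to $(I_k(h_j))_{j\le J}$.
\end{Pro}

From now on we index chaoses by finite sets $I,J\subset\Z$, and write $x_I=\prod_{i\in I}x_i$. Thus
\[
X(n)=\sum_{|I|=k}a_I(n)\epsilon_I,\qquad a_{\{i_1,\ldots,i_k\}}(n)=k!\,a(n\bone-\bi).
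\]

\section{Tail inequalities for infinite discrete chaos}\label{Sec:ineq}

Let $\mathcal K$ be a separable Hilbert space and $\|\cdot\|$ a continuous seminorm on it, for example the maximum norm on $\R^N$. A \emph{chaos of order} $k$ is a series $Q(x)=\sum_{|I|=k}v_Ix_I$ with square summable coefficients $v_I\in\mathcal K$. We set $\partial_JQ(x)=\sum_{I\supset J}v_Ix_{I\setminus J}$ and $\partial_i=\partial_{\{i\}}$. Constants in this section do not depend on $Q$ or on the seminorm.

Let $\epsilon'$ be an independent copy of $\epsilon$, let $\xi_i=|\epsilon_i-\epsilon_i'|$, and let $\{r_i\}$ be independent random signs. Then $r\xi=(r_i\xi_i)_i$ has the law of $\epsilon-\epsilon'$. With $\E_r$ denoting the average over the signs, define
\[
\phi(Q)=\E_r\|Q(r\xi)\|,\qquad \phi^*(Q)=\sup_i\xi_i\,\phi(\partial_iQ).
\]
As a function of each $\xi_i$, $\phi(Q)$ is convex and even, hence nondecreasing on $[0,\infty)$. Note also that $\phi^*(Q)\ge\xi_I\|v_I\|$ for every $I$. Deleting the variables with $|i|>M$ decreases $\phi$ and $\phi^*$, and all the quantities below converge in $L^2$ as $M\to\infty$. It is therefore enough to give the proofs for finite sums.

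We use the hypercontractivity of Rademacher chaos (\citet{dlPG}, Section 3.2):
\begin{equation}\label{eq:hyper}
(\E_r\|Q(r\xi)\|^p)^{1/p}\le Cp^{k/2}\phi(Q),\qquad p\ge2 .
\end{equation}
For a parameter $q>2$, chosen in each application, let $\Phi(y)=\min(1,y)^q$. Observe that $\Phi(Cy)\le C^q\Phi(y)$ for $C\ge1$.

\subsection{Comparison with the symmetrized chaos}

The next two lemmas follow the method of \citet{dlPMS}.

\begin{Lem}\label{Lem:UI}
Fix a law with finite variance, and consider multilinear polynomials $P$ of degree at most $k$ in i.i.d.\ variables with this law. The squares of the real-valued ones with $\E P^2=1$ are uniformly integrable. The $\mathcal K$-valued ones satisfy $\Prob(\|P\|\ge\|\E P\|/2)\ge c$.
\end{Lem}
\begin{proof}
We may suppose that the variables are the $\epsilon_i$. Let $\bar\epsilon_i$ be $\epsilon_i1_{\{|\epsilon_i|\le M\}}$ minus its mean. By orthogonality, $\|P(\epsilon)-P(\bar\epsilon)\|_2\le k\|\epsilon_1-\bar\epsilon_1\|_2$. By symmetrization and (\ref{eq:hyper}), $\|P(\bar\epsilon)\|_4\le C_M$. This gives the uniform integrability, and hence $\|P\|_2\le C\|P\|_1$. The Paley--Zygmund inequality then yields $\Prob(|P|\ge|\E P|/2)\ge c$. In the vector case, apply this to a linear functional which is bounded by $\|\cdot\|$ and norms $\E P$.
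\end{proof}

\begin{Lem}\label{Lem:compare}
For all $x>0$,
\begin{align}
\Prob(\phi(Q)>Cx)&\le C\,\Prob(\|Q(\epsilon)\|>x),\label{eq:comp1}\\
\Prob(\|Q(\epsilon)\|>x)&\le C_q\,\E\Phi(\phi(Q)/x).\label{eq:comp2}
\end{align}
\end{Lem}
\begin{proof}
Given $\epsilon$, $Q(\epsilon-\epsilon')$ is multilinear in $\epsilon'$ with mean $Q(\epsilon)$. By Lemma \ref{Lem:UI}, $\Prob(\|Q(\epsilon)\|>x)\le C\,\Prob(\|Q(r\xi)\|>x/2)$. Markov's inequality given $\xi$ and (\ref{eq:hyper}) now imply (\ref{eq:comp2}).

Next let $\omega_i$ be independent Bernoulli variables with parameter $\theta$. The sequence $\omega_i\epsilon_i+(1-\omega_i)\epsilon_i'$ has the law of $\epsilon$. Lemma \ref{Lem:UI}, applied to the $\omega_i$ given $\epsilon,\epsilon'$, gives
\[
\Prob\big(\|Q(\epsilon'+\theta(\epsilon-\epsilon'))\|>2x\big)\le C_\theta\,\Prob(\|Q(\epsilon)\|>x).
\]
The vector $Q(\epsilon-\epsilon')$ is the coefficient of $\theta^k$ in the polynomial on the left. It is thus a fixed linear combination of the values at $\theta=0,1/k,\ldots,1$, and $\Prob(\|Q(r\xi)\|>Cx)\le C\,\Prob(\|Q(\epsilon)\|>x)$. Finally, $\Prob_r(\|Q(r\xi)\|\ge\phi(Q)/2)\ge c$ by (\ref{eq:hyper}) and the Paley--Zygmund inequality. This proves (\ref{eq:comp1}).
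\end{proof}

For a coloring $\chi:\Z\to\{1,\ldots,k\}$, let $Q^\chi$ be the part of $Q$ made of the sets $I$ which contain every color. If the colors are independent and uniform, then
\begin{equation}\label{eq:color1}
\E_\chi Q^\chi=p_kQ,\qquad p_k=k!/k^k .
\end{equation}
If $s_1,\ldots,s_k$ are random signs, then $Q^\chi(x)=\E_s[s_1\cdots s_kQ((s_{\chi(i)}x_i)_i)]$, and there is a similar formula for $\partial_iQ^\chi$. Hence, for every $\chi$ and every value of $\xi$,
\begin{equation}\label{eq:color2}
\phi(Q^\chi)\le\phi(Q),\qquad\phi(\partial_iQ^\chi)\le\phi(\partial_iQ).
\end{equation}

\begin{Lem}\label{Lem:levy}
Let $DQ(x)=(x_i\partial_iQ(x))_{i\in\Z}$, viewed as a chaos of order $k$ in $\ell^2(\Z;\mathcal K)$ with the seminorm $\sup_i\|\cdot\|$. Then $\phi^*(Q)\le\phi(DQ)\le C\phi(Q)$.
\end{Lem}
\begin{proof}
The first inequality is clear. For the second, $Q^\chi$ is linear in the variables of any one color. So the supremum of $\xi_i\|\partial_iQ^\chi(r\xi)\|$ over the $i$ of that color is at most the average of $\|Q^\chi(r\xi)\|$ over their signs. Thus $\phi(DQ^\chi)\le k\phi(Q^\chi)\le k\phi(Q)$. Now average over $\chi$, using (\ref{eq:color1}).
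\end{proof}

\subsection{An inequality of Hoffmann-J{\o}rgensen type}

For $k=1$, the following result is a form of the inequality of \citet{HJ}. Moment versions for $U$-statistics, related to Corollary \ref{Cor:Ros} below, are due to \citet{GZ} and \citet{GLZ}. We need a version for probabilities. The second step of its proof is the interpolation argument behind the inequality of \citet{BK}.

\begin{Pro}\label{Pro:HJ}
Let $K=2^{k+1}/p_k$. For every chaos $Q$ of order between $1$ and $k$ and every $x>0$,
\begin{equation}\label{eq:HJ}
\Prob(\phi(Q)>Kx)\le\Prob(\phi(Q)>x)^2+\Prob(\phi^*(Q)>x).
\end{equation}
\end{Pro}
\begin{proof}
Since $K$ increases with $k$, we may take the order to be $k$. Label the variables $1,\ldots,n$ and write $F(\xi)=\phi(Q)$.

\emph{Step 1.} Fix $\xi$ with $F(\xi)>Kx$ and $\phi^*(Q)\le x$. We claim that there is a set $A$ such that
\begin{equation}\label{eq:split}
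F(\xi1_A)>x\quad\text{and}\quad F(\xi1_{A^c})>x .
\end{equation}
By (\ref{eq:color1}), some coloring has $\phi(Q^\chi)>2^{k+1}x$. Let $V_1,\ldots,V_k$ be its color classes. For $A_s\subset V_s$, let $\Lambda(A_1,\ldots,A_k)$ be the value of $\phi(Q^\chi)$ at $\xi1_{A_1\cup\cdots\cup A_k}$. This function is subadditive in each argument. By monotonicity and (\ref{eq:color2}), it is at most $x$ when some argument is a singleton.

Put $y_s=(2^{k-s+1}-1)x$, so that $y_{s-1}=2y_s+x$ and $y_k=x$. We construct partitions $V_s=A_s\cup B_s$ such that
\[
\Lambda(A_1,\ldots,A_s,V_{s+1},\ldots,V_k)>y_s,\qquad \Lambda(B_1,\ldots,B_s,V_{s+1},\ldots,V_k)>y_s .
\]
This holds for $s=0$. Suppose it holds for $s-1$, and regard the two expressions as functions $\Lambda_1,\Lambda_2$ of the $s$-th argument. Add points of $V_s$ one at a time to an empty set $W$, and stop when $\Lambda_1(W)>y_s$. Then $\Lambda_1(W)\le y_s+x$, so also $\Lambda_1(V_s\setminus W)>y_s$. At least one of $W$ and $V_s\setminus W$ has $\Lambda_2>y_s$. Call it $B_s$, and call the other $A_s$. After $k$ steps, $A=\bigcup_sA_s$ satisfies (\ref{eq:split}) by (\ref{eq:color2}).

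\emph{Step 2.} Let $\tilde\xi$ be an independent copy of $\xi$. Let $E_j$ be the event that for some $A\subset\{j+1,\ldots,n\}$,
\[
F\big(\xi_1,\ldots,\xi_j,(\xi_i1_A(i))_{i>j}\big)>x\quad\text{and}\quad F\big(\tilde\xi_1,\ldots,\tilde\xi_j,(\xi_i1_{A^c}(i))_{i>j}\big)>x .
\]
Then $E_0$ is the event that (\ref{eq:split}) holds for some $A$, and $\Prob(E_n)=\Prob(F(\xi)>x)^2$. Condition on all variables other than $\xi_j,\tilde\xi_j$. Then $E_{j-1}=\{\xi_j\in T_1\cup T_2\}$, where $T_1$ corresponds to the choices with $j\in A$ and $T_2$ to those with $j\notin A$. Since $F$ is monotone, $T_1$ and $T_2$ are increasing subsets of $[0,\infty)$, so one contains the other. Monotonicity also gives $E_j\supset\{\xi_j\in T_1\}\cup\{\tilde\xi_j\in T_2\}$. Hence $\Prob(E_{j-1})\le\Prob(E_j)$, and (\ref{eq:HJ}) follows.
\end{proof}

\begin{Cor}\label{Cor:Ros}
Let $\mu(J)$ be numbers such that $\Prob(\phi(\partial_JQ)>\mu(J))\le K^{-q}/2$ for $1\le|J|\le k$. Then
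\[
\Prob(\phi^*(Q)>x)\le C_q\sum_{1\le|J|\le k}\E\Phi\big(\xi_J\mu(J)/x\big).
\]
\end{Cor}
\begin{proof}
Let $1\le|J|<k$, and write $\phi=\phi(\partial_JQ)$ and $\phi^*=\phi^*(\partial_JQ)$. For $y\ge\mu(J)$, (\ref{eq:HJ}) gives $\Prob(\phi>Ky)\le\frac12K^{-q}\Prob(\phi>y)+\Prob(\phi^*>y)$. Integrating against $d\Phi(zy)$, where $z\ge0$ is fixed, we get
\[
K^{-q}\,\E\Phi(z\phi)\le\E\Phi(z\phi/K)\le\Phi(z\mu(J))+\tfrac12K^{-q}\,\E\Phi(z\phi)+\E\Phi(z\phi^*).
\]
Therefore
\[
\E\Phi(z\phi(\partial_JQ))\le2K^q\Big(\Phi(z\mu(J))+\sum_{i\notin J}\E\Phi\big(z\xi_i\phi(\partial_{J\cup\{i\}}Q)\big)\Big).
\]
If $|J|=k$, then $\phi(\partial_JQ)$ is a constant not exceeding $\mu(J)$. Start from $\Prob(\phi^*(Q)>x)\le\sum_i\E\Phi(\xi_i\phi(\partial_iQ)/x)$ and iterate, using that $\phi(\partial_JQ)$ is independent of $(\xi_j)_{j\in J}$.
\end{proof}

For a real function $v$ on an interval $A\subset\Z$, define the $2$-variation
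\[
[v]_A=\sup\Big(\sum_j|v(t_{j+1})-v(t_j)|^2\Big)^{1/2},
\]
where the supremum is over increasing sequences in $A$.

\begin{Lem}\label{Lem:var}
If $Q_t(x)=\sum_{|I|=k}v_I(t)x_I$ is real-valued and $A$ is finite, then
\[
\E_r\max_{s,t\in A}|Q_t(r\xi)-Q_s(r\xi)|^2\le C\sum_I[v_I]_A^2\,\xi_I^2 .
\]
\end{Lem}
\begin{proof}
The function $\omega(s,t)=\sum_I[v_I]^2_{[s,t]}\xi_I^2$ is superadditive, and $\E_r|Q_t-Q_s|^4\le C\omega(s,t)^2$ by (\ref{eq:hyper}). By Theorem 1 of \citet{moricz}, such a bound with an exponent greater than $1$ passes to the maximum over the interval, with a larger constant.
\end{proof}

\section{Tightness of the partial sums}\label{Sec:tight}

In this section $X$ is any process (\ref{eq:X}), causal or not, such that $\sigma_N$ is regularly varying with index $H\in(0,1)$. We view $(S_t)_{0\le t\le N}$ as a vector-valued chaos with the maximum norm, and denote its $\phi$ and $\phi^*$ by $\phi_N$ and $\phi_N^*$. Note that $S_t-S_t^{(i)}=\epsilon_i\partial_iS_t$. Set
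\[
\mu_N(J)=\Big\|\max_{t\le N}|\partial_JS_t(r\xi)|\Big\|_2,\qquad\kappa_N=\sum_{1\le2^j\le N}2^{-j/2}\sigma_{2^j}.
\]

\begin{Lem}\label{Lem:mu}
One has $\sum_{1\le|J|\le k}\mu_N(J)^2\le CN\kappa_N^2$ and $\sup_{J\neq\emptyset}\mu_N(J)\le C\kappa_N$.
\end{Lem}
\begin{proof}
Binary expansion of $t$ gives
\[
\max_{t\le N}|\partial_JS_t|\le\sum_{2^j\le N}\Big(\sum_{1\le p\le N/2^j}|\partial_J(S_{p2^j}-S_{(p-1)2^j})|^2\Big)^{1/2}.
\]
By orthogonality, $\sum_J\E|\partial_J(S_{n+h}-S_n)(r\xi)|^2\le C\sigma_h^2$. The first bound follows from Minkowski's inequality. By stationarity, $\mu_N(J)\le2\mu_{2N}(J+s)$ for $0\le s\le N$. Square this, sum over $s$, and use the first bound and $\kappa_{2N}\le3\kappa_N$.
\end{proof}

\subsection{A necessary and sufficient condition}

Let $\osc_\delta(f)=\max\{|f(t)-f(s)|:0\le s,t\le N,\ |t-s|\le\delta N\}$. We say that the partial sums are \emph{tight} if
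\[
\lim_{\delta\to0}\limsup_{N\to\infty}\Prob(\osc_\delta(S)>\eta\sigma_N)=0\quad\text{for every }\eta>0.
\]
When the f.d.d.\ converge to those of a continuous process, this is equivalent to weak convergence (\citet{billingsley}).

\begin{Thm}\label{Thm:crit}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item the partial sums are tight;
\item Condition (\ref{eq:crit}) holds;
\item $\phi_N^*/\sigma_N\to0$ in probability.
\end{enumerate}
\end{Thm}
\begin{proof}
\emph{(i) implies (ii).} Use the seminorm $\osc_\delta$, and apply in turn (\ref{eq:comp1}) to $S$, Lemma \ref{Lem:levy}, and (\ref{eq:comp2}) to $DS$. This gives
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\Prob\Big(\sup_i\osc_\delta(\epsilon_i\partial_iS)>\eta\sigma_N\Big)=0.
\]
It remains to treat the finitely many points $t=[p\delta N]\le N$ for fixed $\delta$. For such $t$, let $u_i=\|\epsilon_i\partial_iS_t\|_2$. Then $\sum_iu_i^2=k\sigma_t^2\le C\sigma_N^2$. By Lemma \ref{Lem:mu} and regular variation, $\sup_iu_i\le C\kappa_N=o(\sigma_N)$. The variables $(\epsilon_i\partial_iS_t/u_i)^2$ are uniformly integrable by Lemma \ref{Lem:UI}. Hence
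\[
\sum_i\Prob(|\epsilon_i\partial_iS_t|>\eta\sigma_N)\le o(1)\,\sigma_N^{-2}\sum_iu_i^2\to0 .
\]

\emph{(ii) implies (iii).} Use the maximum norm, $\phi_N^*\le\phi(DS)$, and (\ref{eq:comp1}) for $DS$.

\emph{(iii) implies (i).} Fix $q>\max(2,1/H)$. Split $[0,Rn]$ into $R$ blocks of length $n$, and bound the maximum over the blocks by the $\ell^q$ norm. By (\ref{eq:hyper}),
\[
\phi_{Rn}\le\sum_{p=1}^R\E_r|S_{pn}(r\xi)|+C_1R^{1/q}\max_{p\le R}\phi_{n,p},
\]
where each $\phi_{n,p}$ has the law of $\phi_n$, and $C_1\ge1$ does not depend on $R$. Since $1/q<H$, we can fix $R\ge2$ such that $\sigma_{Rn}\ge2KC_1R^{1/q}\sigma_n$ for all large $n$. Let $\pi_n(x)=\Prob(\phi_n>x\sigma_n)$. Markov's inequality and (\ref{eq:HJ}) give, for $x\ge1$ and large $n$,
\[
\pi_{Rn}(x)\le\frac{CR^2}{x}+R\,\pi_n(Kx)\le\frac{CR^2}{x}+R\,\pi_n(x)^2+R\,\Prob(\phi_n^*>\sigma_n).
\]
Choose $n_0$ so that for $n\ge n_0$ this inequality holds and its last term is at most $1/(8R)$. Then choose $x_0\ge1$ with $CR^2/x_0\le1/(8R)$ and $\pi_{n_0}(x_0)\le1/(2R)$. By induction, $\pi_{R^jn_0}(x_0)\le1/(2R)$ for all $j$.

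Since $\phi_n$ increases with $n$ and $\sigma_n$ is regularly varying, there is $x_1$ with $\pi_n(x_1)\le1/4$ for all large $n$. Using (\ref{eq:HJ}) and (iii) repeatedly, we obtain $\limsup_n\pi_n(K^jx_1)\le4^{-2^j}$. So $\limsup_n\pi_n(x)$ decays faster than any power of $x$. By (\ref{eq:comp2}) and Fatou's lemma,
\[
\limsup_{n\to\infty}\Prob\Big(\max_{t\le n}|S_t|>y\sigma_n\Big)\le Cy^{-q},\qquad y>0.
\]
Take $n=\lceil\delta N\rceil$ and use stationarity. We get $\limsup_N\Prob(\osc_\delta(S)>3\eta\sigma_N)\le C\eta^{-q}\delta^{qH-1}$, which tends to $0$ with $\delta$.
\end{proof}

\subsection{Explicit conditions on the noise}

By Markov's inequality, $\mu(J)=C\mu_N(J)$ is allowed in Corollary \ref{Cor:Ros}. Tightness therefore holds if, for some $q>2$,
\begin{equation}\label{eq:suff}
\sum_{1\le|J|\le k}\E\Phi\big(\xi_J\mu_N(J)/\sigma_N\big)\to0 .
\end{equation}
Let $T(y)=\sup_{z\ge y}z^2\,\E\Phi(\xi_1\cdots\xi_k/z)$. By dominated convergence, $T(y)\to0$ as $y\to\infty$. Since $\E\Phi(z\xi_1)\ge c\Phi(z)$, every family $\mathcal J$ of sets with $1\le|J|\le k$ satisfies
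\begin{equation}\label{eq:T}
\sum_{J\in\mathcal J}\E\Phi\big(\xi_J\mu_N(J)/\sigma_N\big)\le\frac{C}{\sigma_N^2}\sum_{J\in\mathcal J}\mu_N(J)^2\cdot T\Big(\frac{\sigma_N}{\sup_{J\neq\emptyset}\mu_N(J)}\Big).
\end{equation}
Tail conditions pass between $\epsilon$ and $\xi$, because for each $l\ge1$,
\begin{equation}\label{eq:desym}
c\,\Prob(|\epsilon_1\cdots\epsilon_l|>2^lx)\le\Prob(\xi_1\cdots\xi_l>2^lx)\le2^l\,\Prob(|\epsilon_1\cdots\epsilon_l|>x).
\end{equation}
For the left inequality, note that $\Prob(|y-\epsilon_1'|\ge|y|)\ge\min\{\Prob(\epsilon_1\le0),\Prob(\epsilon_1\ge0)\}>0$ for all $y$. We also use Karamata's theorem in the following form. If $Y\ge0$ and $\Prob(Y>y)=o(1/\rho(y))$, where $\rho$ is regularly varying with index less than $q$, then $\E\Phi(Y/y)=o(1/\rho(y))$.

\begin{Thm}\label{Thm:explicit}
\begin{enumerate}[(a)]
\item If $H>1/2$, the partial sums are tight.
\item If $H<1/2$, they are tight if and only if $N\,\Prob(|\epsilon_1\cdots\epsilon_k|>\sigma_N)\to0$.
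\item If $c\sqrt N\le\sigma_N\le C\sqrt N$, they are tight whenever
\begin{equation}\label{eq:log2}
\lim_{x\to\infty}x^2(\log x)^2\,\Prob(|\epsilon_1|>x)=0.
\end{equation}
\end{enumerate}
\end{Thm}
\begin{proof}
By (\ref{eq:T}) and Lemma \ref{Lem:mu}, the sum in (\ref{eq:suff}) is at most
\begin{equation}\label{eq:bound}
CN\kappa_N^2\sigma_N^{-2}\,T(c\sigma_N/\kappa_N).
\end{equation}

(a) This case is classical. It also follows from (\ref{eq:bound}), since $\kappa_N\le C\sigma_N/\sqrt N$.

(b) Here $\kappa_N$ is bounded. The function $\rho(y)=\max\{N:\sigma_N\le y\}$ is regularly varying with index $1/H>2$, and $\rho(\sigma_N)\sim N$. The stated condition gives $\Prob(\xi_1\cdots\xi_k>y)=o(1/\rho(y))$. With $q>1/H$ we get $T(y)=o(y^2/\rho(y))$, so (\ref{eq:bound}) tends to $0$.

Conversely, pick $I$ with $a_I(0)\ne0$. This number is the coefficient of $\epsilon_{I+n}$ in $S_n-S_{n-1}$, so $\phi_N^*\ge\frac12|a_I(0)|\max_{1\le n\le N}\xi_{I+n}$. At least $cN$ of the sets $I+n$ are pairwise disjoint. Tightness and Theorem \ref{Thm:crit} thus imply $N\,\Prob(\xi_I>\sigma_N)\to0$, and (\ref{eq:desym}) concludes.

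(c) If $|\epsilon_1\cdots\epsilon_k|>y$, then some factor exceeds $y^{1/k}$. Conditioning on the other factors gives
\[
y^2\,\Prob(|\epsilon_1\cdots\epsilon_k|>y)\le k\sup_{x\ge y^{1/k}}x^2\,\Prob(|\epsilon_1|>x)=o((\log y)^{-2}).
\]
So $T(y)=o((\log y)^{-2})$. Since $\kappa_N\le C\log N$, (\ref{eq:bound}) tends to $0$.
\end{proof}

\begin{Rem}
For arbitrary coefficients, (\ref{eq:log2}) cannot be weakened. Take $k=1$, $a(0)=0$ and $a(n)=1/n$ for $n\ne0$. The transfer function has modulus $\pi-|\lambda|$, so $\sigma_N^2\sim\pi^2N$. Moreover $|\partial_iS_i|\ge c\log N$ for $N/2\le i\le N$. Hence (\ref{eq:crit}) implies (\ref{eq:log2}).
\end{Rem}

\section{Limit theorems}\label{Sec:limit}

\subsection{Central limit theorem}

As in \cite{BT}, a causal process (\ref{eq:X}) is \emph{short-range dependent} if
\[
A:=\sum_{n\in\Z}\sum_I|a_I(0)a_I(n)|<\infty\quad\text{and}\quad\sigma^2:=\sum_{n\in\Z}\E X(0)X(n)>0.
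\]
The next result removes the additional assumptions in Theorem 6.4 of \cite{BT}.

\begin{Thm}\label{Thm:CLT}
If $X$ is short-range dependent, then $N^{-1/2}S_{[Nt]}\Rightarrow\sigma B(t)$, where $B$ is standard Brownian motion.
\end{Thm}
\begin{proof}
The f.d.d.\ converge by Theorem 6.3 of \cite{BT}, and $\sigma_N^2\sim\sigma^2N$. The $2$-variation is at most the total variation, so Lemma \ref{Lem:var} gives
\[
\mu_N(J)^2\le C\sum_{I\supset J}\Big(\sum_{n=1}^N|a_I(n)|\Big)^2 .
\]
Since $a_{I+s}(n)=a_I(n-s)$, we have $\sum_I(\sum_{n=1}^N|a_I(n)|)^2\le NA$ and $\sum_{I\ni i}(\sum_{n\in\Z}|a_I(n)|)^2=kA$. Hence $\sum_J\mu_N(J)^2\le CN$ and $\mu_N(J)\le C$. By (\ref{eq:T}), the sum in (\ref{eq:suff}) is at most $CT(c\sqrt N)$, which tends to $0$.
\end{proof}

\subsection{Non-central limit theorem}

We now come to the main result.

\begin{Thm}\label{Thm:NCLT}
Let $g$ be any generalized Hermite kernel and let $a$ be adapted to $g$. Let $-H_0<\beta<1-H_0$ and $H=H_0+\beta\in(0,1)$, and define $U$ by (\ref{eq:U}). Then
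\begin{equation}\label{eq:NCLT}
\frac1{N^H}\sum_{n=1}^{[Nt]}U(n)\ConvFDD Z^\beta(t).
\end{equation}
The convergence holds weakly in $D[0,1]$ if and only if (\ref{eq:crit}) holds for the partial sums of $U$. More explicitly:
\begin{enumerate}[(a)]
\item if $H>1/2$, weak convergence always holds;
\item if $H<1/2$, it holds if and only if (\ref{eq:tail}) does;
\item if $H=1/2$ and $a$ is of Class (L), it holds if and only if (\ref{eq:loglog}) does;
\item if $H=1/2$, then for any adapted $a$, (\ref{eq:loglog}) is necessary and (\ref{eq:log2}) is sufficient.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $p=1/H_0$. In the spirit of \citet{PT}, we treat all weighted sums at once. For $f$ constant on the intervals $((m-1)/N,m/N]$, the sum $N^{-H_0}\sum_mf(m/N)X(m)$ has, after the rescaling in Proposition \ref{Pro:Wiener}, the kernel
\[
h_{N,f}(\bx)=\frac1N\sum_mf(m/N)N^{-\alpha}a(m\bone-\lceil N\bx\rceil)=\int_\R f(s)\,a_N\Big(\frac{[Ns]}N\bone-\bx\Big)ds\quad\text{a.e.}
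\]
Let $M_N$ be the operator which averages a function over $\bx+[-2/N,2/N]^k$, and let $h^*_f$ be $h_f$ with $g^*$ in place of $g$. By Condition B and homogeneity, $|a_N|\le4^kM_Ng^*$, and also $|a_N([Ns]\bone/N-\bx)|\le4^k(M_Ng^*)(s\bone-\bx)$. With (\ref{eq:HLS}), this gives
\begin{equation}\label{eq:dom}
|h_{N,f}|\le4^kM_Nh^*_{|f|},\qquad\|h_{N,f}\|_{L^2(\R^k)}\le C\|f\|_{L^p(\R)} .
\end{equation}
Taking $N=1$ shows that $a$ is square summable. Since $(w_m)\in\ell^p$, it also shows that $U$ is a well-defined discrete chaos process of order $k$.

We claim that if such step functions $f_N$ converge to $f$ in $L^p(\R)$, then $h_{N,f_N}\to h_f$ in $L^2(\R^k)$. By (\ref{eq:HLS}), (\ref{eq:dom}) and density, it suffices to take for $f$ the indicator of a bounded interval and for $f_N$ its lattice approximation. As $g^*$ is locally integrable, $M_Ng^*\to g^*$ in $L^1_{\mathrm{loc}}$. So Condition A implies $a_N\to g$ in $L^1_{\mathrm{loc}}$, and continuity of translations gives $h_{N,f_N}\to h_f$ in $L^1_{\mathrm{loc}}$. By (\ref{eq:dom}), these functions are dominated by a sequence which converges in $L^2$. The claim follows.

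The left side of (\ref{eq:NCLT}) is the weighted sum with
\[
f_N(s)=N^{-\beta}\big(b_{[Nt]-\lceil Ns\rceil}-b_{-\lceil Ns\rceil}\big).
\]
We have $f_N\to l^\beta_t$ a.e. Moreover, $f_N$ vanishes for $s>t$, is at most $C|s|^{\beta-1}$ in modulus for $s<-1$, and is bounded in $L^{p'}[-1,t]$ for some $p'>p$. Since $(\beta-1)p<-1$, we get $f_N\to l_t^\beta$ in $L^p(\R)$. The claim and Proposition \ref{Pro:Wiener} yield (\ref{eq:NCLT}), and also
\[
N^{-2H}\Var\sum_{n=1}^NU(n)\to\E Z^\beta(1)^2>0.
\]

Theorems \ref{Thm:crit} and \ref{Thm:explicit} therefore apply to $U$. They give the criterion (\ref{eq:crit}), parts (a) and (b), and the sufficiency of (\ref{eq:log2}). The statements about (\ref{eq:loglog}) are Propositions \ref{Pro:suff} and \ref{Pro:nec} below.
\end{proof}

\begin{Rem}
Condition (\ref{eq:tail}) holds if $\E|\epsilon_1|^{1/H}<\infty$, but it is weaker than that, and it depends on $k$. Suppose that $\Prob(|\epsilon_1|>x)\sim x^{-1/H}(\log x)^{-\lambda}$ with $0<\lambda<1$. The tail of the product is then of order $x^{-1/H}(\log x)^{k-1-k\lambda}$, so weak convergence holds exactly when $\lambda>1-1/k$. Condition (\ref{eq:loglog}) is automatic only for $k=1$.
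\end{Rem}

\begin{Rem}
Tightness of a vector is a property of its components. Consequently, the mixed multivariate convergence in Theorem 6.14 of \cite{BT} holds in $D[0,1]^J$ if and only if each filtered component with $H\le1/2$ satisfies the condition in (b) or (c). The other components need only a finite variance.
\end{Rem}

\section{The case $H=1/2$}\label{Sec:half}

Throughout this section, $\beta=1/2-H_0\in(-1/2,0)$, and $S_t$, $\phi^*_N$, $\mu_N$ refer to the process $U$. We have
\[
S_t=\sum_I(\psi_I(t)-\psi_I(0))\epsilon_I,\qquad\psi_I(t)=\sum_mb_{t-m}a_I(m),
\]
and $\psi_I(t)=0$ for $t\le\max I$. Put
\[
G(t;x)=\sum_{I\ni0}\psi_I(t)x_{I\setminus\{0\}},\qquad L_N=(\log\log N)^{(k-1)/2}.
\]
Up to a shift of the variables, $\partial_iS_t$ equals $G(t-i)-G(-i)$. By monotonicity and (\ref{eq:desym}), Condition (\ref{eq:loglog}) is equivalent to $N\,\Prob(\xi_1>\sqrt N/L_N)\to0$.

\subsection{Estimates for Class (L)}

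Let $a$ be of Class (L). Fix $0<\eta\le-\beta$ such that all the exponents in $g^*$ satisfy $\gamma_j\le-1/2-\eta$. For integers $u\ge0$, let
\[
f_u(x)=2^{-u}(1+2^{-u}|x|)^{-1-\eta},\qquad\nu_u(J)=\sum_{m\in\Z}\prod_{j\in J}f_u(m-j),\qquad\nu(J)=\sum_{u\ge0}\nu_u(J).
\]
These weights are invariant under shifts of $J$. Since $\sum_xf_u(x)\le C$,
\begin{equation}\label{eq:marg}
\sum_{I\supset J,\,|I|\le k}\nu_u(I)\le C\nu_u(J),\qquad\nu_u(\{j\})\le C .
\end{equation}

\begin{Lem}\label{Lem:weak}
For $2\le l\le k$ and $z>0$,
\[
\sum_{J\ni0,\,|J|=l}\min(1,z\nu(J))^2\le C\min(z,z^2).
\]
\end{Lem}
\begin{proof}
All sums are over $J\ni0$ with $|J|=l$. From $\nu_u(J)\le C2^{-u(l-1)}$ and (\ref{eq:marg}), we get $\sum_J\nu_u(J)^2\le C2^{-u(l-1)}$. Minkowski's inequality then settles the case $z\le1$.

Fix $\varrho\in(1/(1+\eta),1)$. The function $f_u$ varies by a bounded factor on intervals of length $2^u$, so $\nu_u(J)\le C2^u\sum_{m\in2^u\Z}\prod_{j\in J}f_u(m-j)$. Hence
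\[
\sum_J\nu_u(J)^\varrho\le C2^{u\varrho}\sum_{m\in2^u\Z}f_u(m)^\varrho\Big(\sum_xf_u(x)^\varrho\Big)^{l-1}\le C2^{u(l-1)(1-\varrho)} .
\]
For $z>1$, let $u_0$ be the largest integer with $2^{u_0(l-1)}\le z$. The sum in the lemma is at most
\[
2z^\varrho\sum_{u\le u_0}\sum_J\nu_u(J)^\varrho+2z^2\sum_J\Big(\sum_{u>u_0}\nu_u(J)\Big)^2\le Cz.\qedhere
\]
\end{proof}

For $|I|=k$, write $e=\max I$ and $d=\max I-\min I$, and set
\[
\lambda_u(I)=2^{-u(k-1)/2}\prod_{i\in I}(1+2^{-u}(e-i))^{-1/2-\eta}.
\]
Keeping only the terms $e\le m<e+2^u$ in $\nu_u(I)$, we find
\begin{equation}\label{eq:lambda}
\lambda_u(I)^2\le C\nu_u(I)(1+2^{-u}d)^{-\eta}.
\end{equation}
Decompose $\psi_I=\sum_{u\ge0}\psi_I^u$, where $\psi_I^u$ collects the terms with $2^u\le m-e<2^{u+1}$. Note that $\psi_I^u(t)$ vanishes for $t\le e+2^u$ and tends to $0$ as $t\to\infty$.

\begin{Lem}\label{Lem:psi}
For $1\le h\le n$,
\begin{align}
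[\psi_I^u]_\Z&\le C\lambda_u(I),\label{eq:V1}\\
[\psi_I^u]_{[e+n,\infty)}&\le C\lambda_u(I)(2^u/n)^{-\beta},\label{eq:V2}\\
[\psi_I^u]_{[e+n,e+n+h]}&\le C\lambda_u(I)(2^u/n)^{-\beta}(h/n)^{1+\beta}.\label{eq:V3}
\end{align}
Moreover, if $k\ge2$, then $[\psi_I]_\Z^2\le C\nu(I)$.
\end{Lem}
\begin{proof}
Since $\alpha=-(1+\beta)-(k-1)/2$, the Class (L) bound gives $|a_I(m)|\le C2^{-u(1+\beta)}\lambda_u(I)$ on the $u$-th block. From $|b_n|\le Cn^\beta$ and $|w_n|\le Cn^{\beta-1}$, we get $\sum_n|b_{n+h}-b_n|\le Ch^{1+\beta}$ for all $h\ge1$. Therefore
\[
|\psi_I^u(t+h)-\psi_I^u(t)|\le C\lambda_u(I)(h/2^u)^{1+\beta}.
\]
As $1+\beta>1/2$, the same bound holds for the $2$-variation over any interval of length $h$. For $t-e\ge2^{u+2}$, we also have
\[
|\psi_I^u(t+1)-\psi_I^u(t)|\le C\lambda_u(I)2^{-u\beta}(t-e)^{\beta-1}.
\]
Use the first estimate on $[e,e+2^{u+2}]$ and the total variation beyond. This proves (\ref{eq:V1}). If $n\ge2^{u+2}$, the second estimate gives (\ref{eq:V2}) and (\ref{eq:V3}). If $n<2^{u+2}$, they follow from (\ref{eq:V1}) and the first estimate.

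For $k\ge2$, let $u_0$ be the smallest integer with $2^{u_0}\ge d$. Then $\sum_{u>u_0}\lambda_u(I)\le C2^{-u_0(k-1)/2}\le C\lambda_{u_0}(I)$. By (\ref{eq:lambda}) and the Cauchy--Schwarz inequality, $\sum_{u\le u_0}\lambda_u(I)\le C\nu(I)^{1/2}$.
\end{proof}

\begin{Lem}\label{Lem:LIL}
The variables $L_N^{-1}\,\E_r\max_{t\le3N}|G(t;r\xi)|$ are bounded in probability as $N\to\infty$.
\end{Lem}
\begin{proof}
Write $\zeta_I=\xi^2_{I\setminus\{0\}}$, $V_u=\sum_{I\ni0,|I|=k}\nu_u(I)\zeta_I$ and $V=\sup_uV_u$. We first show that $V<\infty$ a.s. Let $y\ge1$, and call a set $J\ni0$ with $2\le|J|\le k$ \emph{bad} if $\nu(J)\zeta_J>y$. By Lemma \ref{Lem:weak},
\[
R(y):=\sum_J\E\min(1,\nu(J)\zeta_J/y)^2\le C/y ,
\]
and a bad set exists with probability at most $R(y)$. Let $\bar V_u$ be the part of $V_u$ coming from the sets $I$ with no bad subset. Then $\E\bar V_u\le C$ by (\ref{eq:marg}). Two terms of $\bar V_u$ are independent if $I\cap I'=\{0\}$. Grouping the other pairs by $J=I\cap I'$ and using (\ref{eq:marg}), we obtain
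\[
\sum_u\Var\,\bar V_u\le C\sum_J\sum_u\nu_u(J)^2\,\E\big[\zeta_J^2\,1_{\{\nu(J)\zeta_J\le y\}}\big]\le Cy^2R(y).
\]
Chebyshev's inequality gives $\Prob(V>C+y)\le C/y$.

Now let $Y_j=\max_{2^j\le t\le2^{j+1}}|G(t;r\xi)|$ for $j\ge0$. For $I\ni0$, only the $\psi_I^u$ with $u\le j$ contribute on this interval. If $e\le2^{j-1}$ apply (\ref{eq:V2}). If $e>2^{j-1}$, then $d>2^{j-1}$, and we apply (\ref{eq:V1}). In both cases, (\ref{eq:lambda}) gives
\[
|\psi_I(2^j)|+[\psi_I]_{[2^j,2^{j+1}]}\le2\sum_{u\le j}[\psi_I^u]_{[2^j,\infty)}\le C\sum_{u\le j}2^{-(j-u)\eta/2}\nu_u(I)^{1/2}.
\]
By Lemma \ref{Lem:var} and the Cauchy--Schwarz inequality, $\E_rY_j^2\le CV$. Since $G$ has order $k-1$, (\ref{eq:hyper}) yields
\[
\E_r\max_{2^j\le3N}Y_j\le\Big(\sum_{2^j\le3N}\E_rY_j^p\Big)^{1/p}\le C(\log N)^{1/p}p^{(k-1)/2}V^{1/2}.
\]
Take $p=\log\log N$.
\end{proof}

\subsection{Sufficiency}

\begin{Pro}\label{Pro:suff}
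If $a$ is of Class (L) and (\ref{eq:loglog}) holds, then the partial sums of $U$ are tight.
\end{Pro}
\begin{proof}
We apply Corollary \ref{Cor:Ros} with $q=4$. By Lemma \ref{Lem:LIL}, we may take $\mu(\{i\})=CL_N$ for $-2N\le i\le N$. For all other $J$ we take $\mu(J)=C\mu_N(J)$. By Theorem \ref{Thm:crit}, it is enough to show that $\sum_J\E\Phi(\xi_J\mu(J)/\sqrt N)\to0$. There are three kinds of sets.

\emph{Singletons in $[-2N,N]$.} They contribute at most $CN\,\E\Phi(\xi_1L_N/\sqrt N)$. This tends to $0$ by (\ref{eq:loglog}) and Karamata's theorem.

\emph{Sets $J\subset[-2N,N]$ with $|J|=l\ge2$.} Lemmas \ref{Lem:var} and \ref{Lem:psi} and (\ref{eq:marg}) give $\mu_N(J)^2\le C\nu(J)$. Let $\zeta=\xi_1^2\cdots\xi_l^2$, which is integrable. By shift invariance and Lemma \ref{Lem:weak}, these sets contribute at most
\[
CN\sum_{J\ni0,\,|J|=l}\E\min(1,\nu(J)\zeta/N)^2\le C\,\E\min(\zeta,\zeta^2/N)\to0 .
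\]

\emph{Sets $J\not\subset[-2N,N]$.} If $I\supset J$ and $\psi_I$ is not zero on $[0,N]$, then $e\le N$ and $\min I<-2N$. If $e\ge-N$, then $d>N$ and only the $u$ with $2^u<2N$ contribute. By (\ref{eq:V1}) and (\ref{eq:lambda}),
\[
[\psi_I]^2_{[0,N]}\le C\sum_{2^u<2N}(2^u/N)^{\eta/2}\nu_u(I).
\]
If $e=-n<-N$, then only the $u$ with $2^u<2n$ contribute, and (\ref{eq:V3}) gives
\[
[\psi_I]^2_{[0,N]}\le C(N/n)^{2+2\beta}\sum_{2^u<2n}(2^u/n)^{-\beta}\nu_u(I).
\]
Sum first over the $I$ with a given maximum $e$, using (\ref{eq:marg}), and then over $e$. Since $2+2\beta>1$, the total is at most $CN$. By Lemma \ref{Lem:var}, the sum of $\mu_N(J)^2$ over the sets $J$ of this kind is at most $CN$. By (\ref{eq:T}) and Lemma \ref{Lem:mu}, they contribute at most $CT(c\sqrt N/\log N)$, which tends to $0$.
\end{proof}

\subsection{Necessity}

\begin{Pro}\label{Pro:nec}
Let $a$ be adapted to any generalized Hermite kernel. If the partial sums of $U$ are tight, then (\ref{eq:loglog}) holds.
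\end{Pro}
\begin{proof}
We may assume $k\ge2$. Let $\Gamma(\xi)=\E_r\max_{t\le N/2}|G(t;r\xi)|$, and let $\Gamma(\bone)$ be its value when all the $\xi_i$ equal $1$. The main point is to show that $\Gamma(\bone)\ge cL_N$.

\emph{Step 1: a test function.} We have $h_1^\beta(\bx)=\Psi(\bone-\bx)-\Psi(-\bx)$, where
\[
\Psi(\mathbf y)=\beta^{-1}\int_0^\infty s^\beta g(\mathbf y-s\bone)\,ds
\]
is locally integrable, symmetric, homogeneous and supported in $\R_+^k$. Since $h_1^\beta\ne0$, $\Psi$ is not a.e.\ zero. By homogeneity, $h^\beta_1$ is not a.e.\ zero on $\{0<x_1<1\}$, where it equals $\Psi(\bone-\bx)$. By symmetry and polarization, there are continuous functions $\omega$ and $\varphi$, with compact supports in $(0,1)$ and $\R\setminus\{0\}$ respectively, such that
\[
\Theta:=\int h_1^\beta(\bx)\,\omega(x_1)\prod_{s=2}^k\varphi(x_s-x_1)\,d\bx\ne0 .
\]
Let $\bar G_n(x)=n^{-1}\sum_{p=1}^n\omega(p/n)G(n-p;x)$, and let $s_n$ be the symmetric kernel of $S_n$. At the point $x_i=n^{-1/2}\varphi(i/n)$,
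\[
\bar G_n(x)=\frac k{n^k}\sum_{p,i_2,\ldots,i_k}n^{(k-1)/2}s_n(p,p+i_2,\ldots,p+i_k)\,\omega(p/n)\prod_{s=2}^k\varphi(i_s/n).
\]
The proof of Theorem \ref{Thm:NCLT} shows that $n^{(k-1)/2}s_n(\lceil n\cdot\rceil)\to h_1^\beta$ in $L^2(\R^k)$. So this expression tends to $k\Theta$.

\emph{Step 2: a change of measure.} Choose an integer $R\ge2$ so large that the functions $\varphi(\cdot/R^j)$ have disjoint supports. Let $\mathcal N$ be the set of powers of $R$ in $[\sqrt N,N/2]$, so that $|\mathcal N|\ge c\log N$. For $n\in\mathcal N$, put
\[
\tau_{n,i}=\sqrt{\ell/n}\,\varphi(i/n),\qquad F_n=\prod_i(1+\tau_{n,i}r_i),\qquad F=\frac1{|\mathcal N|}\sum_{n\in\mathcal N}F_n .
\]
Here $\ell=c_1\log|\mathcal N|$, with $c_1$ so small that $\sum_i\tau_{n,i}^2\le\log|\mathcal N|$. For large $N$, the $F_n$ are nonnegative and independent, with $\E F_n=1$ and $\E F_n^2\le|\mathcal N|$. Hence $\E F^2\le2$. By multilinearity and Step 1,
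\[
\E[F_n\bar G_n(r)]=\bar G_n(\tau_n)=\ell^{(k-1)/2}(k\Theta+o(1)).
\]
Let $M=\max_{t\le N/2}|G(t;r)|$. Since $|\bar G_n(r)|\le CM$, the Cauchy--Schwarz inequality and (\ref{eq:hyper}) give
\[
cL_N\le\E[FM]\le\sqrt2\,\|M\|_2\le C\,\Gamma(\bone).
\]

\emph{Step 3: conclusion.} Let $\bar\xi_i=\min(\xi_i,1)$. By monotonicity, $\Gamma(\bar\xi)\le\min(\Gamma(\xi),\Gamma(\bone))$. By Jensen's inequality, $\E\Gamma(\bar\xi)\ge(\E\bar\xi_1)^{k-1}\Gamma(\bone)$. It follows that $\Prob(\Gamma(\xi)\ge c_2L_N)\ge c_3$ for some $c_2,c_3>0$ and all large $N$.

For $1\le i\le N/2$, the variable $\phi(\partial_iS)$ is independent of $\xi_i$ and dominates a shifted copy of $\Gamma(\xi)$. Let $\pi_N=\Prob(\xi_1>\sqrt N/L_N)$, which tends to $0$. Apply Bonferroni's inequality to the events $\{\xi_i>\sqrt N/L_N,\ \phi(\partial_iS)\ge c_2L_N\}$, $1\le i\le n$, where $n\le N/2$. This gives
\[
\Prob(\phi_N^*\ge c_2\sqrt N)\ge c_3n\pi_N-(n\pi_N)^2/2 .
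\]
If $N\pi_N$ did not tend to $0$, then along a subsequence we could choose $n$ so that $n\pi_N$ tends to a number in $(0,c_3)$. This would contradict Theorem \ref{Thm:crit}. Hence $N\pi_N\to0$, which is (\ref{eq:loglog}).
\end{proof}

Our last example shows that Class (L) cannot simply be dropped from Theorem \ref{Thm:NCLT}(c).

\begin{Eg}
Let $k=2$, $-1/2<\beta<0$, $\alpha=-3/2-\beta$ and $1+\beta<\theta<1$. Define
\[
F(y)=(1-y)^{-1-\beta}|\log(1-y)|^{-\theta}1_{(1/2,1)}(y),\qquad g(x_1,x_2)=|x_1-x_2|^\alpha F\Big(\frac{\min(x_1,x_2)}{|x_1-x_2|}\Big).
\]
A change of variables gives $\int g(\bx)g(\bone+\bx)d\bx=\iint F(y)F(y')|y-y'|^{2\beta}dy\,dy'$. This is finite by the Hardy--Littlewood--Sobolev inequality, because $F\in L^{1/(1+\beta)}$. So $g$ is a generalized Hermite kernel, and $H=1/2$.

Take for $a$ the cell integrals of $g$, and take $b_n=n^\beta/\beta$ for $n\ge1$. Let $I=\{-d,0\}$ with $d$ large. For $2\le n\le d/4$, we have $a_I(d-n)\ge cd^{-1/2}n^{-1-\beta}(\log d)^{-\theta}$. All the terms of $\psi_I(d)$ have the same sign, so
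\[
|\psi_I(d)|\ge cd^{-1/2}(\log d)^{1-\theta}.
\]
Hence $\phi_N^*\ge c\,\xi_i\xi_jN^{-1/2}(\log N)^{1-\theta}$ whenever $1\le i\le N/8$ and $3N/8\le j\le N/2$. By Theorem \ref{Thm:crit}, weak convergence requires $N\,\Prob(\xi_1^2>N(\log N)^{\theta-1})\to0$, and therefore
\[
x^2(\log x)^{1-\theta}\,\Prob(|\epsilon_1|>x)\to0 .
\]
Consider a symmetric noise with masses $cx_n^{-2}2^{-n(1-\theta)}$ at $\pm x_n$, where $x_n=\exp(2^n)$, and the remaining mass at $0$, rescaled to have variance $1$. It satisfies (\ref{eq:loglog}) but not the last condition. For this noise, (\ref{eq:NCLT}) holds weakly for all coefficients of Class (L) with $k=2$ and $H=1/2$, and fails to hold weakly for the kernel $g$ above.
\end{Eg}

\end{document}
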